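\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rPer}{\operatorname{Per}_{\rm red}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\title[Real cubes and the reduced perimeter]{Real cubes, the reduced perimeter, and full fillings by polydisks}
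\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find new obstructions to filling a symplectic $4$-manifold by finitely many polydisks. They do not disappear when the number of polydisks grows, and they apply to packings that either have a symmetry or move in a family.

We show that packing stability fails for real cubes: finitely many cubes, on each of which complex conjugation exchanges the two factors, never fully fill $\CP^2$. We compute the optimal size for infinitely many numbers of equal cubes, and deduce a super-recurrence theorem. We also sharpen the perimeter inequality of Cristofaro-Gardiner, Magill and McDuff for full fillings that persist when the moment polygons are deformed. The perimeter is then replaced by a reduced perimeter, which vanishes exactly for polydisks. The proofs use versions of the Brouwer and Borsuk--Ulam theorems for holomorphic curves. Whether cubes subject to no extra condition can fully fill $\CP^2$ remains open.
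\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a compact convex set $\Om\subset\R^2_{\ge0}$ with nonempty interior one associates the {\bf convex toric domain}
\[
X_\Om=\{(z,w)\in\C^2 \mid (\pi|z|^2,\pi|w|^2)\in\Om\}.
\]
The rectangle $[0,a]\times[0,b]$ gives the polydisk $P(a,b)$, and $P(a,a)$ is the {\bf cube} of size $a$. We write $\Vol(\Om)=\Vol(X_\Om)$ for twice the area of $\Om$, and $\Per(\Om)=\Per(X_\Om)$ for the affine length of $\partial\Om$. The projective plane $\CP^2(R)$, in which lines have area $R$, has $\Vol=R^2$ and $\Per=3R$, as does the ball $B(R)$. A disjoint union of domains {\bf fully fills} a manifold $X$ of the same volume if it embeds symplectically in $X$ after scaling by any $\la<1$.

By Biran's packing stability theorem \cite{Bi}, any sufficiently large number of equal balls fully fills $\CP^2$. The dependence on the target is by now well understood: stability holds for closed $4$-manifolds \cite{BHO} and for compact ones with smooth boundary \cite{Ed}, and it can fail for rough boundaries \cite{CH}. Schlenk \cite{Sch} conjectured that the ball can also be replaced by any bounded domain. Cristofaro-Gardiner, Magill and McDuff disproved this in \cite{CMM}, by showing that a full filling of $\CP^2$, or of a convex toric domain $X$, by $X_{\Om_1},\dots,X_{\Om_N}$ forces
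\begin{equation}\label{eq:CMM}
\sum_i\Per(\Om_i)\ge\Per(X). \tag{$*$}
\end{equation}
Their counterexamples are the domains of perimeter zero.

This leaves open the most basic case after the ball, that of the cube. Here \eqref{eq:CMM} holds for any $N\ge2$ equal cubes in $\CP^2$. The ECH capacities are of no help for large $N$ either, since a cube has the same ECH capacities as a pair of balls. We show that the conjecture fails for cubes in two settings, one equivariant and one parametric. We do not settle the problem in the absence of both extra conditions.

\subsection{Real cubes}

Give $\CP^2$ the anti-symplectic involution $c$ of complex conjugation, and give each cube the anti-symplectic involution $\tau(z,w)=(\bar w,\bar z)$. A {\bf real cube packing} of sizes $a_1,\dots,a_N$ is a symplectic embedding
\[
\iota:\bigsqcup_{i=1}^N\intt P(a_i,a_i)\longrightarrow\CP^2(R)
\]
such that $\iota\circ\tau=c\circ\iota$ on each cube. The corresponding problem for balls was studied by Rieser \cite{Ri}, who found that the symmetry does not change the packing numbers of $\CP^2$. Cubes behave quite differently.

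\begin{thm}\label{thm:real}
If $\CP^2(R)$ has a real cube packing of sizes $a_1,\dots,a_N$, then
\begin{equation}\label{eq:real}
2\sum_i m_ia_i\le dR
\end{equation}
for all integers $d\ge1$ and $m_i\ge0$ with $\sum_i m_i^2\le d(d+3)/2$. Consequently, no finite collection of real cubes, of any sizes, fully fills $\CP^2$.
\end{thm}

These inequalities are sharp for infinitely many $N$. Let $R_N$ be the infimum of those $R$ for which $\CP^2(R)$ has a real packing by $N$ cubes of size $1$. The volume constraint is $R_N\ge\sqrt{2N}$. Put $g(n)=(n-1)(n-2)/2$.

\begin{thm}\label{thm:sharp}
For every integer $n\ge4$ we have $R_{g(n)-1}=R_{g(n)}=n$. For every $N\ge1$,
\[
\sqrt{2N}+\tfrac12<R_N<\sqrt{2N}+\tfrac52 .
\]
\end{thm}

Thus the proportion of the volume that must be left empty has order exactly $N^{-1/2}$. Both theorems are proved in \S\ref{sec:real}.

\begin{rmk}
The standard triangle of size $n-1$ contains $g(n)$ unit squares. Hence, without the symmetry, $g(n)$ cubes of size $1$ fit in $\CP^2(R)$ for all $R>n-1$, and no invariant of ordinary symplectic embeddings can prove Theorem~\ref{thm:sharp}. For example, $R_2=R_3=4$, while Coyne \cite{Co}, extending the criterion of Hutchings \cite{H2} to disjoint unions, shows that the optimal ball for two or three ordinary cubes is $B(3)$.
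\end{rmk}

Packing obstructions improve on Poincar\'e recurrence; see \cite{PS,CMM}. For a cube of size $1$ in $\CP^2(R)$, the volume gives a return time of at most $R^2/2$. We gain an amount that grows linearly in $R$.

\begin{cor}\label{cor:rec}
Let $U\subset\CP^2(R)$ be a real cube of size $1$, and let $\Psi$ be a symplectomorphism commuting with $c$. Then $\Psi^j(U)\cap U\ne\emptyset$ for some $1\le j<\frac12(R-\frac12)^2$.
\end{cor}

\subsection{The reduced perimeter}

We now drop all symmetry assumptions. In this paper a {\bf polygon} is a compact set
\[
\Om=\{x\in\R^2_{\ge0}\mid \nu_e\cdot x\le h_e,\ e=1,\dots,r\},\qquad h_e>0,
\]
where the {\bf normals} $\nu_e\in\Z^2_{\ge0}$ are distinct and primitive, and each inequality cuts out an edge. We call these the {\bf outer edges}; the other two edges lie on the axes. The {\bf reduced perimeter} is
\[
\rPer(\Om)=(\text{length of the edges on the axes})-(\text{affine length of the outer edges}).
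\]
It is nonnegative, and it vanishes exactly for rectangles; see \eqref{eq:rper}.

Suppose that $\sum_i\Vol(\Om_i)=\Vol(X)$. Consider the tuples $(\Om_i')$ in which each $\Om'_i$ has the same normals and the same area as $\Om_i$. We say that $\Om_1,\dots,\Om_N$ give a {\bf deformable full filling} of $X$ if $(\Om_i)$ has a neighborhood $\mathcal U$ among these tuples such that, for every $\la<1$, there are symplectic embeddings
\[
\bigsqcup_i\intt X_{\la\Om_i'}\longrightarrow\intt X
\]
depending continuously on $(\Om'_i)\in\mathcal U$. Continuity always refers to $C^\infty$ convergence on compact sets. A triangle has no such deformations, so for balls this is just a full filling. For polydisks it means that the aspect ratios can be varied slightly.

\begin{thm}\label{thm:red}
Let $X$ be $\CP^2(R)$ or a convex toric domain. If the polygons $\Om_1,\dots,\Om_N$ give a deformable full filling of $X$ and are not all triangles, then
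\[
\sum_i\rPer(\Om_i)\ge\Per(X).
\]
\end{thm}

Compared with \eqref{eq:CMM}, the outer edges have changed sign. The hypothesis on triangles is needed, as the filling of a ball by itself shows. The theorem is proved in \S\ref{sec:red}. It says that, in families, polydisks behave like the zero perimeter domains of \cite{CMM}.

\begin{cor}\label{cor:poly}
{\rm(i)} Finitely many polydisks never give a deformable full filling of $\CP^2$, or of a convex toric domain of positive perimeter.

{\rm(ii)} If there are symplectic embeddings $\bigsqcup_{i=1}^N\intt P(1/t_i,t_i)\to\CP^2(R)$ depending continuously on $t\in[\frac12,2]^N$, then $R>\sqrt{2N}+\frac12$.
\end{cor}

\begin{rmk}
As in Gromov's work \cite{Gr} and in Hutchings' elementary capacities \cite{H3}, we estimate the area of a holomorphic curve through many points. Inside a polydisk such a curve has a bidegree $(x,y)$, and if it passes through $k$ general points then $(x+1)(y+1)>k$. This is the count behind the ECH capacities of polydisks \cite{H1}. For $k=m^2$ it tells us that {\it one} of $x,y$ is at least $m$. Our main point is that a symmetry, or a parameter, lets us choose a curve for which {\it both} are, in all the polydisks at once. The gain cancels the perimeter exactly. That the two factors of a polydisk cannot always be exchanged by an isotopy goes back to Floer--Hofer--Wysocki \cite{FHW}; see also \cite{Co}.
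\end{rmk}

\subsection{Further questions}

The main remaining problem is the following.

\begin{question}
Can finitely many polydisks fully fill $\CP^2$?
\end{question}

By Corollary~\ref{cor:poly}, a positive answer cannot come from a construction that varies continuously over a fixed open set of aspect ratios. A negative answer would have to use more about $\CP^2$ than its perimeter, since a cube is fully filled by four cubes. It would also be interesting to find the remaining numbers $R_N$, and to decide whether equality can hold in Theorem~\ref{thm:red}.

\subsection{Organization}

Section~\ref{sec:models} describes K\"ahler models for our domains and the curves in them. Section~\ref{sec:curves} proves the two existence theorems for curves. Section~\ref{sec:real} treats real cubes, and Section~\ref{sec:red} treats deformable fillings.

\section{Polygons and their K\"ahler models}\label{sec:models}

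We first collect some facts about polygons with given normals. We then put a complex structure on their toric domains in which curves of finite area are algebraic.

\subsection{Edge lengths and mixed volume}

Fix normals $\nu_e=(p_e,q_e)$, $1\le e\le r$. Let $T_e$ be the convex hull of $(0,0)$, $(q_e,0)$ and $(0,p_e)$. The polygons with these normals are the Minkowski sums
\[
\Om(\ell)=\sum_e\ell_eT_e,\qquad\ell\in\R^r_{>0},
\]
where $\ell_e$ is the affine length of the $e$th outer edge. For $P(a,b)$ we have $\nu_1=(1,0)$, $\nu_2=(0,1)$ and $\ell=(b,a)$. The edges on the axes have lengths $\sum\ell_eq_e$ and $\sum\ell_ep_e$, so
\begin{equation}\label{eq:rper}
\rPer(\Om(\ell))=\sum_e\ell_e(p_e+q_e-1)=:\sigma(\ell).
\end{equation}
The vector $h(\ell)=(h_e(\ell))_e$ of support numbers is linear in $\ell$. The bilinear form
\[
\langle\ell,\ell'\rangle=\ell\cdot h(\ell')=\sum_{e,f}\ell_e\ell'_f\max(p_eq_f,q_ep_f)
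\]
is symmetric and integral, and $\langle\ell,\ell\rangle=\Vol(\Om(\ell))$. For $\xi\in\R^r_{\ge0}$ put
\[
\Pi(\xi)=\{x\in\R^2_{\ge0}\mid\nu_e\cdot x\le\xi_e\text{ for all }e\},\qquad L(\xi)=\#\bigl(\Pi(\xi)\cap\Z^2\bigr).
\]
For $m\in\Z^r_{>0}$ let $\kappa(m)$ be the number of lattice points of $\Om(m)$ that lie on no outer edge.

\begin{lemma}\label{lem:poly}
{\rm(i)} We have $\ell\cdot\xi\ge\sqrt{\Vol(\Om(\ell))\Vol(\Pi(\xi))}$, with equality only if $\xi$ is a multiple of $h(\ell)$.

{\rm(ii)} We have $L(\xi)\le\frac12\Vol(\Pi(\xi))+2\sum_e\xi_e+1$.

{\rm(iii)} We have $2\kappa(m)=\langle m,m\rangle+\sigma(m)$. If $L(t\,h(m))>\kappa(m)$, then $t\ge1$.
\end{lemma}

\begin{proof}
The number $\ell\cdot\xi$ is at least twice the mixed area of $\Om(\ell)$ and $\Pi(\xi)$, with equality only if the $\xi_e$ are the support numbers of $\Pi(\xi)$. So (i) is Minkowski's inequality with its equality case. For (ii), assign to each lattice point of $\Pi(\xi)$ off the axes the unit square of which it is the upper right corner, and note that each edge on an axis has length at most $\sum\xi_e$. The formula in (iii) is Pick's theorem. Finally, if $t<1$ then $\Pi(t\,h(m))=t\,\Om(m)$ misses the outer edges of $\Om(m)$.
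\end{proof}

\subsection{Curves of finite area}\label{ss:model}

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and define on $\C^2$
\[
\varphi_e=\log\sum_{(\alpha,\beta)\in T_e\cap\Z^2}|z|^{2\alpha}|w|^{2\beta},\qquad\eta_e=dd^c\varphi_e,\qquad\om_\ell=\sum_e\ell_e\eta_e .
\]
Each $\eta_e$ is the pullback of a Fubini--Study form by a monomial map, and so is semipositive. Both $z$ and $w$ occur among the monomials. Hence the product of these maps is a closed embedding of $\C^2$ in an affine chart of a product of projective spaces, and $\om_\ell$ is K\"ahler.

Regard $\varphi=\sum\ell_e\varphi_e$ as a function of $(|z|^2,|w|^2)$. Its partial derivatives $\varphi',\varphi''$ in the first and second variable are positive, and the moment map of $\om_\ell$ is $(|z|^2\varphi',|w|^2\varphi'')$. This map separates torus orbits, by strict convexity in logarithmic coordinates. It takes values in $\Om(\ell)$ minus the outer edges. Therefore
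\[
\Phi_\ell(z,w)=\bigl(z\sqrt{\varphi'/\pi},\ w\sqrt{\varphi''/\pi}\bigr)
\]
is a symplectic embedding $(\C^2,\om_\ell)\to\intt X_{\Om(\ell)}$ that depends smoothly on $\ell$. For a cube, $\Phi_\ell$ commutes with $\tau$, and $\tau^*\eta_1=-\eta_2$.

Call a subset of $\Z^2_{\ge0}$ a {\bf diagram} if it is closed under decreasing either coordinate. A set $S\subset\C^2$ of $k$ points is {\bf general} if no nonzero polynomial whose exponents lie in a diagram with at most $k$ elements vanishes on $S$. There are finitely many such diagrams, so this is a nonempty Zariski open condition. The fixed set of $\tau$ is Zariski dense, and so it contains general sets of every size.

A {\bf holomorphic cycle} is a locally finite sum of holomorphic curves with positive integer multiplicities. Let $\Delta_\rho=\{|z|,|w|<\rho\}$.

\begin{lemma}\label{lem:limit}
Let $S$ be a general set of $k$ points. Let $C_j$ be holomorphic cycles in $\Delta_{\rho_j}$ passing through $S$, where $\rho_j\to\infty$. If $\limsup_j\int_{C_j}\eta_e\le\xi_e<\infty$ for all $e$, then $L(\xi)>k$.
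\end{lemma}

\begin{proof}
We may assume $k\ge1$. We use two theorems of Bishop \cite{Bis}. First, holomorphic cycles of locally bounded area subconverge, both as currents and as sets, to a holomorphic cycle. This gives an analytic curve $Z\subset\C^2$ containing $S$, with $\int_Z\eta_e\le\xi_e$. Second, an analytic curve of finite area in the complement of a hypersurface has analytic closure. Applying this in the above product of projective spaces, and then using Chow's theorem, we find that $Z=\{F=0\}$ for a reduced polynomial $F\ne0$.

We claim that $\int_Z\eta_e$ equals the degree of $F$ when $z,w$ are given the weights $p_e,q_e$. If $p_eq_e\ne0$, the monomials from $T_e$ span the base point free system $\mathcal O(p_eq_e)$ on the weighted projective plane $\mathbb P(1,p_e,q_e)$, and the claim is B\'ezout's theorem there. If $\nu_e=(1,0)$, both numbers are the degree of the projection of $Z$ to the $w$-axis. The case $\nu_e=(0,1)$ is symmetric.

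Thus the exponents of $F$ lie in the diagram $\Pi(\xi)\cap\Z^2$. Since $F$ vanishes on $S$, this diagram has more than $k$ elements.
\end{proof}

\section{Curves in families}\label{sec:curves}

Throughout this section we fix $d\ge1$ and put $k(d)=d(d+3)/2$. We show that a curve of degree $d$ through $k(d)$ points can be made to satisfy further real equations, provided that we have parameters or a symmetry at our disposal.

\subsection{Two existence theorems}

Let $J$ be a tame almost complex structure on $\CP^2$ and $\mathbf p$ a $k(d)$-tuple of points. Denote by $\mathcal M(J,\mathbf p)$ the set of cycles $C=\sum\mu_jC_j$ of degree $d$ that pass through $\mathbf p$, where the $C_j$ are distinct irreducible $J$-holomorphic curves and $\mu_j\ge1$. We use the following standard facts; see \cite{Gr,Mc,We}.

\smallskip\noindent
{\bf(Compactness)} If $(J_j,\mathbf p_j)\to(J,\mathbf p)$, then any sequence of cycles in $\mathcal M(J_j,\mathbf p_j)$ has a subsequence converging as currents to an element of $\mathcal M(J,\mathbf p)$. If the cycles and their limit are embedded curves of multiplicity one, the convergence is smooth.

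\smallskip\noindent
{\bf(Strata)} Let $(J_s,\mathbf p_s)$ be a generic smooth family over an $n$-manifold. The pairs $(s,C)$ with $C\in\mathcal M(J_s,\mathbf p_s)$ embedded and of multiplicity one form an $n$-manifold, the {\bf main stratum}. The other pairs are parametrized by finitely many manifolds of dimension at most $n-2$. On each of these manifolds, $s$ and the integrals of smooth forms over $C$ are smooth functions.

\smallskip\noindent
{\bf(Parity)} In such a family, $\mathcal M(J_s,\mathbf p_s)$ has an odd number of elements for almost every $s$.

\smallskip
Let us recall the dimension count. A simple curve of degree $d_j$ and genus $g_j$ has index $2(3d_j+g_j-1)$. By adjunction this is at most $2k(d_j)$, with equality only for embedded curves. Moreover $\sum k(d_j)<k(d)$ unless $C$ has a single component, of multiplicity one. The points impose $2k(d)$ conditions, and this gives (Strata). For (Parity), take a generic path to the standard complex structure, for which there is exactly one curve.

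\begin{prop}\label{prop:brouwer}
Let $B\subset\R^n$ be nonempty, compact and convex. Let $(J_s,\mathbf p_s,\theta_s)$, $s\in B$, be a continuous family, where $\theta_s$ is a smooth $\R^r$-valued $2$-form on $\CP^2$. Then for every continuous $G:B\times\R^r\to B$ there are $s\in B$ and $C\in\mathcal M(J_s,\mathbf p_s)$ with $G(s,\int_C\theta_s)=s$.
\end{prop}

\begin{proof}
Using the nearest point retraction, extend all the data to a large closed ball $D$ about $0$ that contains $B$ in its interior. Approximate them by smooth data with $(J_s,\mathbf p_s)$ generic. The integrals $\int_C\theta_s$ are uniformly bounded, because all the cycles have the same symplectic area. For small $y\in\R^n$ consider the equation
\[
s-t\,G\Bigl(s,\int_C\theta_s\Bigr)=y,\qquad t\in[0,1],\quad s\in D,\quad C\in\mathcal M(J_s,\mathbf p_s).
\]
It has no solutions near $\partial D$. By Sard's theorem, for almost every $y$ it has no solutions outside the main stratum, since those triples $(t,s,C)$ depend on at most $n-1$ parameters. For almost every $y$ the solutions therefore form a compact $1$-manifold with boundary over $t=0,1$. By (Parity) there is an odd number of solutions with $t=0$. Hence there is one with $t=1$.

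Now let $y$ and the error of the approximation tend to zero, and apply (Compactness). The limiting parameter is a value of $G$, and so lies in $B$.
\end{proof}

\begin{prop}\label{prop:borsuk}
Suppose that $c_*J=-J$, that $c$ fixes each point of $\mathbf p$, and that $\theta$ is a smooth $\R^n$-valued $2$-form with $c^*\theta=\theta$. Then some $C\in\mathcal M(J,\mathbf p)$ has $\int_C\theta=0$.
\end{prop}

\begin{proof}
Choose a family $(J_v,\mathbf p_v)$, $v\in S^n$, close to the constant family $(J,\mathbf p)$, with
\[
J_{-v}=-c_*J_v,\qquad\mathbf p_{-v}=c(\mathbf p_v).
\]
The antipodal map is free, so these conditions place no restriction on perturbations near a given $v$. We may therefore take the family to be generic.

For $C\in\mathcal M(J_v,\mathbf p_v)$, let $\bar C\in\mathcal M(J_{-v},\mathbf p_{-v})$ be $c(C)$ with its complex orientation. Since $c:C\to\bar C$ reverses orientation, $\int_{\bar C}\theta=-\int_C\theta$. Let $A_0:\R^{n+1}\to\R^n$ be a coordinate projection and $A:\R^{n+1}\to\R^n$ a small linear map. Consider the equation
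\[
t\int_C\theta+(1-t)A_0v+Av=0,\qquad t\in[0,1],\quad v\in S^n,\quad C\in\mathcal M(J_v,\mathbf p_v).
\]
For each $v$ the map $A\mapsto Av$ is surjective. So, as before, for almost every $A$ the solutions lie in the main stratum and form a compact $1$-manifold. The free involution $(t,v,C)\mapsto(t,-v,\bar C)$ preserves this manifold.

At $t=0$ the equation says that $v=\pm v_0$, where $v_0$ spans the kernel of $A_0+A$. The quotient $1$-manifold thus has $\#\mathcal M(J_{v_0},\mathbf p_{v_0})$ boundary points over $t=0$, which is odd for almost every $A$. Hence there is a solution with $t=1$. Let $A\to0$, let the family tend to the constant one, and apply (Compactness).
\end{proof}

\subsection{Curves in a packing}

Let $B$ be as in Proposition~\ref{prop:brouwer}. Suppose we are given a continuous family of symplectic embeddings
\[
\iota_s:\bigsqcup_{i=1}^N\intt X_{\Om(\ell^i(s))}\longrightarrow\CP^2(R),\qquad s\in B,
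\]
where the $i$th polygon has $r_i$ fixed normals and $\ell^i:B\to\R^{r_i}_{>0}$ is continuous. Put $r=\sum r_i$, and fix integers $k_i\ge0$ with $\sum k_i\le k(d)$. Call $\xi=(\xi^i)\in\prod\R^{r_i}_{\ge0}$ {\bf admissible at $s$} if
\begin{equation}\label{eq:adm}
\sum_i\ell^i(s)\cdot\xi^i\le dR\qquad\text{and}\qquad L(\xi^i)>k_i\ \text{ for all }i.
\end{equation}

\begin{prop}\label{prop:adm}
{\rm(i)} For every continuous $G:B\times\R^r\to B$ there are $s\in B$ and a vector $\xi$, admissible at $s$, with $G(s,\xi)=s$.

{\rm(ii)} For a real cube packing there is an admissible vector with $\xi^i_1=\xi^i_2$ for all $i$.
\end{prop}

\begin{proof}
Compose with the maps $\Phi_{\ell^i(s)}$ of \S\ref{ss:model} to get embeddings $\iota^i_s:(\C^2,\om_{\ell^i(s)})\to\CP^2(R)$ with disjoint images. Choose general sets $S_i$ of $k_i$ points fixed by $\tau$. Let $\mathbf p_s$ consist of the points of the $\iota^i_s(S_i)$, together with enough arbitrary points of $\R P^2$ to make $k(d)$ in all.

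For large $\rho$, take a $\tau$-invariant cutoff function $\chi_\rho:\C^2\to[0,1]$ that equals $1$ on $\Delta_\rho$ and has support in $\Delta_{\rho+1}$. Choose a continuous family of compatible structures $J_s$ for which each $\iota^i_s$ is holomorphic on $\Delta_{\rho+1}$. To get one, patch the K\"ahler metrics of the models into the Fubini--Study metric using $\chi_{\rho+1}$, and take the associated compatible structure. Let $\theta_s$ have components $(\iota^i_s)_*(\chi_\rho\eta_e)$.

Proposition~\ref{prop:brouwer} gives a parameter $s_\rho$ and a cycle $C_\rho$ such that $\xi_\rho=\int_{C_\rho}\theta_{s_\rho}$ satisfies $G(s_\rho,\xi_\rho)=s_\rho$. The entries of $\xi_\rho$ are nonnegative, since the $\eta_e$ are semipositive. Moreover
\[
\sum_i\ell^i(s_\rho)\cdot\xi^i_\rho\le\int_{C_\rho}\om=dR.
\]
Hence $(s_\rho,\xi_\rho)$ converges to some $(s,\xi)$ along a sequence $\rho\to\infty$. Then $G(s,\xi)=s$, and the first condition in \eqref{eq:adm} holds. The second follows from Lemma~\ref{lem:limit}, applied to the preimages of $C_\rho$ in $\Delta_\rho$. This proves (i).

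For a real cube packing the patched metric is $c$-invariant, so $c_*J=-J$, and all the points of $\mathbf p$ are real. The $N$ forms $\iota^i_*(\chi_\rho(\eta_1-\eta_2))$ are $c$-invariant. We obtain (ii) by using Proposition~\ref{prop:borsuk} in place of Proposition~\ref{prop:brouwer}.
\end{proof}

\section{Real cubes}\label{sec:real}

In this section we prove Theorems~\ref{thm:real} and~\ref{thm:sharp} and Corollary~\ref{cor:rec}.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Apply Proposition~\ref{prop:adm}(ii) with $k_i=m_i^2$, and let $x_i=\xi^i_1=\xi^i_2$. Then
\[
(\lfloor x_i\rfloor+1)^2=L(\xi^i)>m_i^2,
\]
so $x_i\ge m_i$. Now \eqref{eq:real} follows from the first condition in \eqref{eq:adm}.

For the last claim, fix $a=(a_i)$. The volume constraint is $R\ge\sqrt2\,|a|$, and we must find a strictly better one. By Dirichlet's approximation theorem there is a nonzero $m\in\Z^N_{\ge0}$ whose distance $\eps$ from the line $\R a$ satisfies $\eps^2<\frac12$. Let $d\ge1$ be the largest integer with $d^2<2|m|^2$. Then $2|m|^2\le(d+1)^2\le d(d+3)$, so \eqref{eq:real} gives $R\ge2\,m\cdot a/d$. This bound exceeds $\sqrt2\,|a|$, because
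\[
(2\,m\cdot a)^2=4|a|^2\bigl(|m|^2-\eps^2\bigr)>2|a|^2\bigl(2|m|^2-1\bigr)\ge2|a|^2d^2. \qedhere
\]
\end{proof}

\subsection{Optimal packings}

We place the cubes at the nodes of a real rational curve. A real node is {\bf solitary} if conjugation exchanges its two branches. The curves that we need are the Harnack curves of genus zero (see Kenyon--Okounkov \cite{KO}); here is a classical example.

\begin{lemma}\label{lem:curve}
For each $n\ge3$ there is an irreducible real plane curve of degree $n$ whose singularities are $g(n)$ solitary nodes, all in the chart $x_0\ne0$.
\end{lemma}

\begin{proof}
Consider the map $\CP^1\to\CP^2$ given by $u\mapsto[1:u^n:(1+u)^n]$. If $u\ne u'$ have the same image, then $|u'|=|u|$ and $|1+u'|=|1+u|$, so $u'=\bar u$. A point $u$ of the upper half plane has the same image as $\bar u$ exactly when $\arg(1+u)=\pi j/n$ and $\arg u=\pi j'/n$ for integers $0<j<j'<n$. Each of these $g(n)$ pairs determines one $u$.

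The map is therefore birational onto a real curve of degree $n$. This curve has $g(n)$ distinct real points at which two conjugate branches meet. By the genus formula its $\delta$-invariants add up to $g(n)$. So these points are ordinary nodes, and there are no other singularities.
\end{proof}

The next argument inserts a toric K\"ahler potential by taking a regularized maximum, a device used in a similar way by Witt Nystr\"om \cite{WN}.

\begin{prop}\label{prop:construct}
For $n\ge3$ and $a<1$, there is a real packing of $\CP^2(n)$ by $g(n)$ cubes of size $a$.
\end{prop}

\begin{proof}
Let $F$ be a real homogeneous equation for the curve in Lemma~\ref{lem:curve}.

\step{1}{A K\"ahler form that concentrates at the nodes.}
For $t>0$ and $x\in\C^3\smallsetminus0$ put
\[
\psi_t(x)=\log\bigl(|F(x)|^2+t^2|x|^2|\nabla F(x)|^2+t^4|x|^{2n}\bigr).
\]
The expression in brackets is a sum of squared moduli of polynomials of degree $n$, and these polynomials span all forms of degree $n$. So $dd^c\psi_t$ defines a K\"ahler form $\om_t$ on $\CP^2$ that gives lines area $n$, and $c^*\om_t=-\om_t$. From now on we restrict $\psi_t$ to the chart $x_0=1$.

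Near a node, let $z$ be a holomorphic defining function for one branch and set $w=\overline{z\circ c}$. Then $(z,w)$ are coordinates in which $c=\tau$. On a small fixed neighborhood of the node, $|F|^2$ is comparable to $|zw|^2$, and $|\nabla F|^2$ is comparable to $|z|^2+|w|^2$. Hence $e^{\psi_t}$ is comparable to $(t^2+|z|^2)(t^2+|w|^2)$, uniformly in $t$. In the coordinates $Z=z/t$, $W=w/t$ this says that
\[
|\psi_t-4\log t-\varphi|\le C,\qquad\text{where }\ \varphi=\log(1+|Z|^2)+\log(1+|W|^2)
\]
and $C$ is independent of $t$. We take these neighborhoods of the nodes to be disjoint.

\step{2}{Making the form standard.}
Choose $\la<1$ and $\rho$ with $\la\rho^2/(1+\rho^2)=a$. Choose $M$ so that $\la\varphi+M\ge\varphi+C+2$ on $\Delta_\rho$. Since $\varphi$ is proper, there is $\rho'>\rho$ such that $\la\varphi+M\le\varphi-C-2$ outside $\Delta_{\rho'}$. Finally take $t$ so small that our neighborhood contains the set $(Z,W)\in\Delta_{\rho'+1}$.

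On this set, replace the potential $\psi_t-4\log t$ by its regularized maximum with $\la\varphi+M$. By \cite[Lem.~I.5.18]{De}, the regularized maximum of two smooth strictly plurisubharmonic functions is smooth and strictly plurisubharmonic, and it can be taken to equal their maximum where they differ by at least $2$. The new potential is thus $\tau$-invariant, equals $\la\varphi+M$ on $\Delta_\rho$, and is unchanged outside $\Delta_{\rho'}$.

Doing this at every node gives a K\"ahler form $\om'$, cohomologous to $\om_t$, with $c^*\om'=-\om'$. The manifold $(\CP^2,\om')$ contains $g(n)$ disjoint copies of $(\Delta_\rho,\la\,dd^c\varphi)$. The map $\Phi_{(\la,\la)}$ identifies each of them equivariantly with $\intt P(a,a)$.

\step{3}{Completion of the proof.}
The segment from $\om'$ to the Fubini--Study form of $\CP^2(n)$ consists of cohomologous anti-invariant K\"ahler forms. By averaging, the difference of its endpoints has an anti-invariant primitive. The corresponding Moser isotopy commutes with $c$, and it carries our cubes to a real packing of $\CP^2(n)$.
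\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $n\ge4$ and $d=n-3$. Then $k(d)=dn/2=g(n)-1$. Taking all $m_i=1$ in \eqref{eq:real} gives $R_{g(n)-1}\ge n$. Proposition~\ref{prop:construct} gives $R_{g(n)}\le n$ after scaling. Since $R_N$ is nondecreasing, the first claim follows.

If $N\ge4$, choose $n\ge5$ with $g(n-1)<N\le g(n)$. Then $n-1\le R_N\le n$. Because $2g(n)=(n-\frac32)^2-\frac14$, we also have $n-\frac52<\sqrt{2N}<n-\frac32$. This gives both inequalities. They hold for $N=2,3$ because $R_N=4$. They hold for $N=1$ because $2\le R_1\le3$, by \eqref{eq:real} with $d=1$ and Proposition~\ref{prop:construct} with $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
Let $j\ge1$ be minimal with $\Psi^j(U)\cap U\ne\emptyset$. Then $U,\Psi(U),\dots,\Psi^{j-1}(U)$ form a real cube packing. Hence $R\ge R_j>\sqrt{2j}+\frac12$.
\end{proof}

\section{The reduced perimeter inequality}\label{sec:red}

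We now prove Theorem~\ref{thm:red} and Corollary~\ref{cor:poly}. We first recall what we need from \cite{CMM}. A convex toric domain $X$ has a weight expansion $(b;b_1,b_2,\dots)$. By its construction, $\intt X$ embeds in $\CP^2(b)$ disjointly from any finite number of the balls $B(\la b_j)$, $\la<1$. The ECH capacity $c_l(B(b))$ is $db$, where $d\ge0$ is minimal with $k(d)\ge l$. By \cite[Lem.~3.3.1 and Thm.~1.2.5]{CMM},
\begin{gather}
c_K(X)=\min\Bigl\{c_l(B(b))-\sum_jc_{l_j}(B(b_j))\ \Big|\ l-\sum_jl_j=K\Bigr\},\label{eq:sub}\\
\liminf_{K\to\infty}\Bigl(c_K(X)-\sqrt{2K\Vol(X)}\Bigr)=-\tfrac12\Per(X).\label{eq:weyl}
\end{gather}
For $X=\CP^2(b)$ there are no $b_j$, and we let $c_K(X)$ stand for $c_K(B(b))$, so that the same formulas hold.

\subsection{A capacity inequality for families}

Suppose that $\Om_1,\dots,\Om_N$ give a deformable full filling of $X$, and put $v_i=\Vol(\Om_i)$. For nonzero $\xi\in\R^{r_i}_{\ge0}$ write $[\xi]=\xi/\sum_e\xi_e$, a point of the standard simplex $\Sigma_i$. Let $o_i\in\Sigma_i$ be the point given by the support numbers of $\Om_i$.

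Fix a small $\delta>0$, and let $B_i\subset\Sigma_i$ be the closed ball of radius $\delta$ about $o_i$; it is a point if $r_i=1$. For $s_i\in B_i$ there is a unique polygon $\Om(\ell^i(s_i))$ of volume $v_i$ with $[h(\ell^i(s_i))]=s_i$. We take $\delta$ so small that all the resulting tuples lie in the neighborhood $\mathcal U$ from the definition of a deformable full filling.

\begin{prop}\label{prop:cap}
There is $k_0\ge1$ with the following property. Let $m^i\in\Z^{r_i}_{>0}$ satisfy $\kappa(m^i)\ge k_0$ and $|[h(m^i)]-o_i|\le\delta/2$ for all $i$. Then
\[
\sum_i\sqrt{v_i\langle m^i,m^i\rangle}\le c_K(X)\qquad\text{for all }\ K\ge\sum_i\kappa(m^i).
\]
\end{prop}

\begin{proof}
Put $k_i=\kappa(m^i)$ and $u_i=[h(m^i)]$.

\step{1}{If $k_0$ is large, $s_i\in B_i$, $L(\xi)>k_i$ and $|[\xi]-s_i|\ge\delta/2$, then $\ell^i(s_i)\cdot\xi\ge\sqrt{2k_iv_i}$.}
Write $A=\ell^i(s_i)\cdot\xi$. The ratio $\sqrt{v_i\Vol(\Pi(\xi))}/A$ is a continuous function of $(s_i,[\xi])$. By Lemma~\ref{lem:poly}(i) it is less than $1$ on the compact set where $|[\xi]-s_i|\ge\delta/2$, so there it is at most some $\gamma<1$. Lemma~\ref{lem:poly}(ii) now gives
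\[
k_i<\frac{\gamma^2A^2}{2v_i}+CA+1,
\]
where $C$ depends only on $B_i$ and $v_i$. For large $k_i$ this is incompatible with $A<\sqrt{2k_iv_i}$.

\step{2}{Choosing the parameter.}
Fix $\la<1$ and integers $l,l_j\ge0$ with $l-\sum l_j=K$, and write $c_l(B(b))=db$. We have a family of embeddings in $\CP^2(b)$, parametrized by $B=\prod B_i$, of the domains with polygons $\Om(\la\ell^i(s_i))$ together with the fixed balls $B(\la b_j)$ for which $l_j>0$. Assign $k_i$ points to the $i$th domain and $l_j$ points to the $j$th ball. The total is at most $l\le k(d)$.

Apply Proposition~\ref{prop:adm}(i) to the map $G$ whose $i$th component is the point of $B_i$ nearest to
\[
s_i+u_i-\frac{\xi^i}{\max(1,\sum_e\xi^i_e)}.
\]
We obtain a fixed point $s$ and an admissible vector $\xi$. The entry $x$ of $\xi$ that belongs to the $j$th ball has $k(\lfloor x\rfloor)\ge l_j$, so that $b_jx\ge c_{l_j}(B(b_j))$. Therefore
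\begin{equation}\label{eq:budget}
\la\sum_i\ell^i(s_i)\cdot\xi^i\le c_l(B(b))-\la\sum_jc_{l_j}(B(b_j)).
\end{equation}

\step{3}{For each $i$ we have $\ell^i(s_i)\cdot\xi^i\ge\sqrt{v_i\langle m^i,m^i\rangle}$.}
Since $L(\xi^i)>1$, we have $\sum_e\xi^i_e\ge1$. So $s_i$ is the point of $B_i$ nearest to $s_i+u_i-[\xi^i]$. There are two cases.

If $[\xi^i]=u_i$, then $\xi^i=t\,h(m^i)$, and $t\ge1$ by Lemma~\ref{lem:poly}(iii). The claim then follows from Lemma~\ref{lem:poly}(i).

Otherwise $s_i\in\partial B_i$, and $u_i-[\xi^i]$ is a positive multiple of the outward unit normal $\mathbf n=(s_i-o_i)/\delta$. Then
\[
(s_i-[\xi^i])\cdot\mathbf n\ge(s_i-u_i)\cdot\mathbf n\ge\delta/2.
\]
So Step 1 applies, and the claim follows because $2k_i\ge\langle m^i,m^i\rangle$.

\smallskip
Insert these bounds in \eqref{eq:budget}, let $\la\to1$, and use \eqref{eq:sub}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

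To use \eqref{eq:weyl} we must make $\sum\kappa(m^i)$ very close to a given $K$. This is where we need a polygon that is not a triangle.

\begin{lemma}\label{lem:arith}
Let $m^0\in\Z^r_{>0}$. For every large real $k$ there is $m\in\Z^r_{>0}$ such that $[m]\to[m^0]$ as $k\to\infty$, and
\[
0\le k-\kappa(m)=\begin{cases}O(k^{1/2})&\text{if }r=1,\\ O(k^{1/4})&\text{if }r\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
The numbers $\kappa(tm^0)$, $t\in\Z_{>0}$, grow quadratically, with gaps $O(t)$. This settles the case $r=1$.

If $r\ge2$, choose a nonzero $\mu\in\Z^r$ with $\langle m^0,\mu\rangle=0$. For small $\eps\ne0$ the polygons $\Om(m^0)$ and $\Om(m^0+\eps\mu)$ are not homothetic, so Lemma~\ref{lem:poly}(i) shows that $\langle\mu,\mu\rangle<0$. By Lemma~\ref{lem:poly}(iii),
\[
2\kappa(tm^0+j\mu)=2\kappa(tm^0)+j^2\langle\mu,\mu\rangle+j\,\sigma(\mu)
\]
whenever $tm^0+j\mu$ has positive entries. Take $t$ minimal with $\kappa(tm^0)\ge k$, and then $j\ge0$ minimal such that the right hand side is at most $2k$. Since $\kappa(tm^0)-k=O(t)$, we have $j=O(t^{1/2})$. So $m=tm^0+j\mu$ has positive entries and $[m]\to[m^0]$. By the minimality of $j$, we get $k-\kappa(m)=O(j)=O(k^{1/4})$.
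\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Assume that $r_1\ge2$, and put $V=\Vol(X)=\sum v_i$. For each $i$, fix a lattice polygon with the normals of $\Om_i$ whose normalized support numbers lie within $\delta/4$ of $o_i$. Let $\Om_i'$ be its dilate of volume $v_i$.

Let $K$ be large. We apply Lemma~\ref{lem:arith} to these lattice polygons, first for $i\ge2$ with $k=Kv_i/V$, and then for $i=1$ with $k=K-\sum_{i\ge2}\kappa(m^i)$. The numbers $k_i=\kappa(m^i)$ then satisfy
\[
k_i=Kv_i/V+O(K^{1/2}),\qquad0\le K-\sum_ik_i=O(K^{1/4}).
\]
By Taylor expansion,
\[
\sum_i\sqrt{2k_iv_i}=\sqrt{2KV}+\sqrt{\frac V{2K}}\,\Bigl(\sum_ik_i-K\Bigr)+O(K^{-1/2})=\sqrt{2KV}+o(1).
\]
Moreover $\sqrt{v_i/(2k_i)}\;\Om(m^i)$ converges to $\Om'_i$. Hence Lemma~\ref{lem:poly}(iii) gives
\[
\sqrt{v_i\langle m^i,m^i\rangle}=\sqrt{v_i\bigl(2k_i-\sigma(m^i)\bigr)}=\sqrt{2k_iv_i}-\tfrac12\rPer(\Om'_i)+o(1).
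\]
Proposition~\ref{prop:cap} applies for all large $K$, and yields
\[
c_K(X)-\sqrt{2KV}\ge-\tfrac12\sum_i\rPer(\Om_i')+o(1).
\]
By \eqref{eq:weyl} we conclude that $\Per(X)\le\sum_i\rPer(\Om'_i)$. The $\Om'_i$ can be taken arbitrarily close to the $\Om_i$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Part (i) follows from Theorem~\ref{thm:red} and \eqref{eq:rper}.

For (ii), suppose first that $N\le k(d)$. Apply Proposition~\ref{prop:adm}(i) with $B=[\frac12,2]^N$ and all $k_i=1$, where the $i$th component of $G$ is the point of $[\frac12,2]$ nearest to $t_i+\xi^i_1-\xi^i_2$. Since $L(\xi^i)>1$, the larger of $\xi^i_1,\xi^i_2$ is at least $1$. At a fixed point one of the following holds for each $i$:
\[
\xi^i_1=\xi^i_2\ge1;\qquad t_i=2\ \text{ and }\ \xi^i_1\ge1;\qquad t_i=\tfrac12\ \text{ and }\ \xi^i_2\ge1.
\]
In each case $\ell^i\cdot\xi^i=t_i\xi^i_1+\xi^i_2/t_i\ge2$. Hence $2N\le dR$.

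This is \eqref{eq:real} with all $a_i=m_i=1$, and it also applies to any subcollection of the polydisks. These are the only inequalities used for the lower bound in Theorem~\ref{thm:sharp}, so the same argument gives $R>\sqrt{2N}+\frac12$.
\end{proof}

\end{document}
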